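\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\p}{\mathfrak p}
\renewcommand{\O}{\mathcal O}
\renewcommand{\P}{\mathcal P}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\disc}{disc}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title{Pythagoras numbers of totally real orders in every degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the Pythagoras number $\P(\O)$ of every totally real order $\O$ of degree $d$ equals a quadratic Waring invariant of $\O$, regarded as a module over a subring whose discriminant is bounded in terms of $d$. Consequently the upper bound $g_\Z(d)$ of Kala and Yatsyna is the exact value for every order which avoids a certain finite set of irrational numbers; for prime $d$, this means all but finitely many orders. In degree four we compute the relevant invariants. Apart from finitely many exceptions, a totally real quartic order, maximal or not, has $\P(\O)=5$ if it contains $\sqrt2$ or $\frac{1+\sqrt5}2$, $\P(\O)=6$ if it contains $\sqrt3$, and $\P(\O)=7$ otherwise.
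\end{abstract}

\maketitle
\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

By Lagrange's theorem, four squares suffice to represent any positive integer, and the number $7$ shows that three do not. The same question can be asked in any commutative ring $R$. The \emph{length} $\ell(\alpha)$ of a sum of squares $\alpha$ is the least number of squares adding up to $\alpha$, and the supremum of all lengths is the \emph{Pythagoras number} $\P(R)$. Using squares of linear forms in $r$ variables instead, one obtains the \emph{$g$-invariant} $g_R(r)$; thus $\P(R)=g_R(1)$. We study these numbers for orders in totally real number fields.

\subsection{Historical overview}

Real quadratic orders are completely understood, mainly through the work of Peters: six of them have Pythagoras number $3$ or $4$, and for all others it is $5$ (see \cite[Section 3]{KRS}). Scharlau \cite{Sch} found totally real orders with arbitrarily large Pythagoras number, while Kala and Yatsyna \cite{KY} proved
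\[
\P(\O)\le g_\Z(d)
\]
for orders of degree $d$. The number $g_\Z(d)$ is finite \cite{Ic}. It equals $d+3$ for $d\le5$ by Mordell and Ko \cite{Ko}, and $g_\Z(6)=10$ by Kim and Oh \cite{KO}. Tinkov\'a \cite{Ti1} showed that the bound is attained in a family of cubic orders.

Our starting point is the paper of Kr\'asensk\'y, Ra\v ska and Sgallov\'a \cite{KRS} on totally real biquadratic fields $K$. They proved that $\P(\O_K)=7$ in an infinite family, that $\P(\O_K)\ge5$ with at most seven exceptions, and that $\P(\O_K)\le 5$ if $\sqrt5\in K$. The last bound comes from Sasaki's theorem $g_R(2)=5$ for $R=\Z\bigl[\frac{1+\sqrt5}2\bigr]$; He and Hu \cite{HH} obtained the same value for $\Z[\sqrt2]$.

Part (1) of the conjecture in \cite{KRS} predicts $\P(\O_K)\ge6$ for all but finitely many $K$ containing neither $\sqrt2$ nor $\sqrt5$. Tinkov\'a \cite{Ti2} and Dombek \cite{Do} confirmed it for fields without $\sqrt3$, and \cite{Ti2} contains a second family with $\P(\O_K)=7$. For fields containing $\sqrt3$, it is left open in \cite{Do} whether $\P(\O_K)\ge6$ holds even infinitely often.

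Kr\'asensk\'y and Yatsyna \cite{KrY} extended the upper bound to $g_\O(r)\le g_\Z(dr)$. They also showed that the lattice version of $g_{\O_F}(2)$ is $7$ for every real quadratic field $F$ other than $\Q(\sqrt2)$, $\Q(\sqrt3)$, $\Q(\sqrt5)$, and predicted the value $6$ for $\Q(\sqrt3)$.

\subsection{Our results}

Let $F$ be a number field, $V$ a finite-dimensional $F$-vector space and $M\subset V$ a \emph{lattice}, by which we mean the $\Z$-span of a $\Q$-basis. Consider the sums
\[
x_1^2+\dots+x_n^2\in\Sym^2_FV,\qquad x_i\in M,
\]
define their lengths as above, and let $g_F(M)$ be the largest length. If $R$ is an order in $F$, then $g_F(R^r)=g_R(r)$; in particular $g_F(R)=\P(R)$.

An order $\O$ in a field $K$ is a lattice over each subfield $F\subset K$, and $\P(\O)\le g_F(\O)$. This inequality is the source of all the upper bounds in degree four quoted above. Our main theorem says that it becomes an equality for a subfield in which $\O$ cuts out a small order.

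\begin{theorem}\label{th:main}
For every $d$ there is a constant $C(d)$ with the following property. If $\O$ is any order in a totally real field $K$ of degree $d$, then there is a subfield $F\subset K$ such that
\[
\disc(\O\cap F)\le C(d)\qquad\text{and}\qquad \P(\O)=g_F(\O).
\]
More generally, let $M$ be a lattice of $\Z$-rank $d$ in a vector space over any totally real field $K$. Then $g_K(M)=g_F(M)$ for a subfield $F\subset K$ such that the order $\{a\in F: aM\subset M\}$ has discriminant at most $C(d)$.
\end{theorem}
\begin{proof}
See Section \ref{se:main}.
\end{proof}

\begin{corollary}\label{co:generic}
Fix $d,r\ge1$.
\begin{enumerate}
\item There is a finite set $S$ of irrational numbers such that every totally real order $\O\subset\R$ of degree $d$ which is disjoint from $S$ satisfies
\[
\P(\O)=g_\Z(d)\qquad\text{and}\qquad g_\O(r)=g_\Z(dr).
\]
\item These equalities hold for all but finitely many orders in totally real fields of degree $d$ without nontrivial subfields. In particular, for prime $d$ they hold for all but finitely many totally real orders of degree $d$.
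\item Fix a totally real field $E$. All but finitely many totally real extensions $K/E$ of degree $d$ without intermediate fields satisfy $\P(\O_K)=g_E(\O_K)$. If $E$ has class number one, this value is $g_{\O_E}(d)$.
\end{enumerate}
\end{corollary}
\begin{proof}
There are only finitely many orders of bounded degree and bounded discriminant. For (1), put into $S$ one irrational element of each totally real order other than $\Z$ of degree at most $d$ and discriminant at most $\max(C(d),C(dr))$. Theorem \ref{th:main}, applied to $\O$ and to $\O^r$, then gives $F=\Q$. In (2), the only other possibility is $F=K$, which bounds $\disc\O$.

In (3), the field $F$ comes from a finite list, so $EF=K$ for only finitely many $K$. For the others $F\subset E$, and \eqref{eq:mono} below gives $\P(\O_K)\le g_E(\O_K)\le g_F(\O_K)=\P(\O_K)$.
\end{proof}

Thus, up to finitely many exceptions, the Pythagoras number is $6$ for totally real cubic orders, $8$ for quintic orders, and $10$ for orders in sextic fields without nontrivial subfields. Part (3) confirms a suggestion from the Introduction of \cite{KRS}: in quadratic extensions of $E$, the Pythagoras number is governed by binary forms over $E$.

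To make Theorem \ref{th:main} explicit in degree four, we compute the invariants which occur there.

\begin{theorem}\label{th:binary}
Let $R$ be an order in a real quadratic field $F$, and let $I$ be a nonzero fractional $R$-ideal, not necessarily invertible. Then
\[
g_F(R\oplus I)=\begin{cases}
5&\text{for $R=\Z[\sqrt2]$ and $R=\Z\bigl[\frac{1+\sqrt5}2\bigr]$},\\
6&\text{for $R=\Z[\sqrt3]$},\\
7&\text{otherwise.}
\end{cases}
\]
\end{theorem}
\begin{proof}
The three listed rings are principal ideal domains, so for them the invariant is $g_R(2)$. The first line is therefore given by \cite{HH} and by Sasaki's theorem \cite[Theorem 7.7]{KRS}. The third line is Proposition \ref{pr:seven}. The second, which is the prediction of \cite{KrY}, combines Propositions \ref{pr:lower} and \ref{pr:upper}.
\end{proof}

\begin{theorem}\label{th:quartic}
All but finitely many totally real quartic orders $\O$ satisfy
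\[
\P(\O)=\begin{cases}
5&\text{if $\sqrt2\in\O$ or $\frac{1+\sqrt5}2\in\O$},\\
6&\text{if $\sqrt3\in\O$},\\
7&\text{otherwise.}
\end{cases}
\]
In each line, the inequality $\le$ holds without any exception.
\end{theorem}
\begin{proof}
Let $K$ be the field of fractions of $\O$. The minimum of $g_F(\O)$ over the proper subfields $F\subset K$ is an upper bound for $\P(\O)$. By Theorem \ref{th:main}, it equals $\P(\O)$ once $\disc\O>C(4)$. We have $g_\Q(\O)=7$. If $F$ is quadratic and $R=\O\cap F$, then $\O\cong R\oplus I$ by Lemma \ref{le:split}, and Theorem \ref{th:binary} gives $g_F(\O)$.
\end{proof}

The exceptional set is finite in total, with the field and the order both varying. For maximal orders in biquadratic fields, the theorem includes part (1) of the conjecture of \cite{KRS}.

We do not compute $C(d)$, so we do not list the exceptional orders. In particular, we do not settle part (3) of that conjecture, which concerns seven individual fields. No computer calculations are used in our proofs.

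\subsection{Structure of the paper}

Section \ref{se:prelim} fixes notation. Section \ref{se:main} proves Theorem \ref{th:main}. The remaining two sections are independent of it and complete the proof of Theorem \ref{th:binary}: Section \ref{se:seven} constructs binary forms of length seven, and Section \ref{se:sqrt3} treats $\Z[\sqrt3]$.

\section{Preliminaries}\label{se:prelim}

Let $E\subset F$ be number fields and $M$ a lattice of $\Z$-rank $d$ in an $F$-vector space $V$. The natural map $\Sym^2_EV\to\Sym^2_FV$ sends $x^2$ to $x^2$. Hence
\begin{equation}\label{eq:mono}
g_F(M)\le g_E(M)\le g_\Q(M)=g_\Z(d)<\infty.
\end{equation}
This is the argument of \cite{KY} and \cite[Proposition 7.5]{KRS}.

After choosing a basis we have $M=\Z^d$, and $\Sym^2_\Q V$ is the space of symmetric rational matrices, with $x^2=xx^{T}$. We also regard its elements as quadratic forms on the dual space: $x^2$ takes the value $p(x)^2$ at a linear functional $p$. A \emph{Gram matrix} is a matrix $\sum x_i^2$ with $x_i\in M$. It is integral and positive semidefinite.

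Every totally real field has a totally real extension of any prescribed degree which is totally ramified at a prescribed prime ideal. Indeed, weak approximation provides a polynomial which is Eisenstein at that prime and has only real roots in each embedding.

\begin{lemma}\label{le:split}
Let $\O$ be an order in a quartic field with a quadratic subfield $F$, and put $R=\O\cap F$. Then $\O\cong R\oplus I$ as an $R$-module, where $I$ is a fractional $R$-ideal.
\end{lemma}
\begin{proof}
The group $\O/R$ is torsion-free, so $\Hom_\Z(\O,\Z)\to\Hom_\Z(R,\Z)$ is onto. Since $R$ is monogenic, the target is a free $R$-module, and the map splits. Dualising, we see that $R$ is a direct summand of $\O$. Its complement is torsion-free of rank one.
\end{proof}

\section{The Pythagoras number comes from a small subring}\label{se:main}

\subsection{The idea}

Let $\omega_1,\dots,\omega_d$ be a basis of an order and $P$ a Gram matrix of large length. The element $\alpha=\sum P_{jk}\omega_j\omega_k$ can have smaller length only if it has another Gram matrix $P'$, and then $P'-P$ is a quadratic relation among the $\omega_j$. For a well-chosen basis, this relation has size bounded in terms of $P$.

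Small relations cannot always be avoided, but we show that they single out a subfield $F$ from a finite list. We then move $P$ by an $F$-linear automorphism until the only small relations which preserve semidefiniteness are those that already hold in $\Sym^2_F$.

Witnesses with some very small conjugates were used for fields containing $\sqrt5$ in \cite[Subsection 7.1]{KRS}. Using real zeros to restrict the representations of a sum of squares is a familiar device for polynomials, see \cite{CDLR}.

We may assume $d\ge2$. Until Subsection \ref{ss:proof}, we put $V=\Q^d$ and $M=\Z^d$. A $\Q$-basis $\omega$ of a totally real field $K$ of degree $d$ identifies $V$ with $K$, and so embeds $K$ into $\End_\Q V$. We write
\[
\mu(P)=\sum_{j,k}P_{jk}\omega_j\omega_k,\qquad P\in\Sym^2_\Q V,
\]
and call $P$ a \emph{relation} of $\omega$ if $\mu(P)=0$. The embeddings $\sigma_1,\dots,\sigma_d$ of $K$ form a basis of $V^*_\R=\Hom_\Q(V,\R)$, and $P(\sigma_i)=\sigma_i(\mu(P))$.

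\subsection{A reduced basis}

The next lemma rests on the fact that a fixed compact set meets every orbit of the diagonal group on the space of lattices. The argument goes back to Margulis, see \cite{TW}.

\begin{lemma}\label{le:basis}
There is $\kappa=\kappa(d)\ge1$ such that every lattice in a totally real field of degree $d$ has a basis $\omega$ with the following property: if $P,P'$ are Gram matrices and $\mu(P)=\mu(P')$, then $\tr P'\le\kappa\tr P$.
\end{lemma}
\begin{proof}
Embed the lattice into $\R^d$ by $x\mapsto(t_i\sigma_i(x))_i$, where $t_i>0$ are such that the covolume is $1$. Let $\lambda_1\le\dots\le\lambda_d$ be the successive minima for the maximum norm. The supremum $s$ of $\lambda_1$ over all such $t$ is at most $1$ by Minkowski's theorem. Fix $t$ with $\lambda_1>s/2$.

The lattice vectors of norm less than $\lambda_d$ lie in a hyperplane. Number the coordinates so that the last coefficient of its equation has the largest absolute value. Then $\max_{i<d}|x_i|\ge\|x\|/d$ on the hyperplane. Multiply the first $d-1$ coordinates by $2d$ and the last by $(2d)^{1-d}$. Every nonzero lattice vector of the hyperplane now has norm at least $2\lambda_1>s$. A shortest vector of the new lattice therefore comes from outside the hyperplane, whence $(2d)^{1-d}\lambda_d\le s\le1$.

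There is a basis with all norms at most $d\lambda_d$. For this basis, the matrix $\Omega=(t_i\sigma_i(\omega_j))$ has determinant $\pm1$ and bounded entries, so $\Omega$ and $\Omega^{-1}$ are bounded in terms of $d$. For positive semidefinite $P$, the number $\tr P$ is thus within constant factors of
\[
\tr(\Omega P\Omega^T)=\sum_i t_i^2\sigma_i(\mu(P)),
\]
which depends only on $\mu(P)$.
\end{proof}

\subsection{From relations to a subfield}

Fix a subspace $W\subset\Sym^2_\Q V$. For a totally real field $F\subset\End_\Q V$, we have $V_\R^*=\bigoplus_\tau U_\tau$, where $\tau$ runs over the embeddings of $F$ and
\[
U_\tau=\{p: p(ax)=\tau(a)p(x)\text{ for all $a\in F$, $x\in V$}\}.
\]
Let $Z_\tau$ be the set of common zeros of $W$ in $U_\tau$. We say that $F$ is \emph{adapted} to $W$ if every $U_\tau$ contains a linear hyperplane $H$ such that
\begin{equation}\label{eq:adapted}
Z_\tau\cap H\text{ spans }H\qquad\text{and}\qquad Z_\tau\setminus H\text{ spans }U_\tau.
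\end{equation}
When $\dim U_\tau=1$, the hyperplane is $\{0\}$.

\begin{proposition}\label{pr:subfield}
There is a finite set $\mathcal F(W)$ of fields adapted to $W$ with the following property. Whenever $W$ consists of relations of a basis of a totally real field $K$ of degree $d$, the image of $K$ in $\End_\Q V$ contains a member of $\mathcal F(W)$.
\end{proposition}
\begin{proof}
Let $Z^0\subset V_\C^*$ be the reduced variety of common zeros of $W$, and let $Z^{n+1}$ be the reduced singular locus of $Z^n$. These varieties are defined over $\Q$ and are eventually empty. Their irreducible components over $\C$ form a finite set $\mathcal X$ depending only on $W$.

Now let $K$ be as in the statement. The points $\sigma_1,\dots,\sigma_d$ lie in $Z^0$ and are permuted transitively by $\operatorname{Gal}(\overline\Q/\Q)$. Hence they are all smooth points of the same $Z^n$. Let $X_i\in\mathcal X$ be the unique component of $Z^n$ through $\sigma_i$; the $X_i$ need not be distinct. The Galois group permutes the pairs $(\sigma_i,X_i)$. Since $\sigma_i$ is a smooth real point, the real points of $X_i$ are Zariski dense in $X_i$.

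Call $p=(p_1,\dots,p_d)\in\prod X_i$ a \emph{frame} if it is a basis of $V^*_\C$. For example, $\sigma=(\sigma_1,\dots,\sigma_d)$ is a frame. Let $H_j(p)$ be the span of the $p_m$ with $m\ne j$, and write
\[
i\to j\quad\text{if $X_i\not\subset H_j(p)$ for some frame $p$.}
\]
If $i\to j$, the frames which witness this form a nonempty open subset of the irreducible variety $\prod X_i$. We can therefore fix one real frame $p$ which witnesses all the arrows at once. We prove three claims.

\smallskip
\textbf{(i)} \emph{The relation $\to$ is an equivalence.} It is reflexive since $p_i\notin H_i(p)$. Suppose that $i\to j$ and $j\to l$, but not $i\to l$; in particular $j\ne l$. Choose $q\in X_i\setminus H_j(p)$. Then $q$ and the $p_m$ with $m\ne j,l$ span a hyperplane $H$.

Replacing $p_j$ by any $p_j'\in X_j\setminus H_j(p)$ gives a frame $p'$. As $i\to l$ fails, $H_l(p')$ contains $q$, so $H_l(p')=H$. In particular $p_j'\in H$. Thus $H$ contains a nonempty open subset of $X_j$, and hence all of $X_j$. The choice $p'_j=p_j$ shows $H=H_l(p)$, which contradicts $j\to l$. So the relation is transitive.

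It is also Galois invariant, because $i\to j$ says that a certain determinant does not vanish identically on $X_i\times\prod_{m\ne j}X_m$. Hence the sets $\{l:i\to l\}$ all have the same size. If $i\to j$, then $\{l:j\to l\}\subset\{l:i\to l\}$, so these two sets agree and $j\to i$.

\smallskip
By Galois theory, the equivalence classes are the fibres of the restriction of embeddings to a subfield $F\subset K$. If a class $B$ corresponds to the embedding $\tau$ of $F$, then $U_\tau$ is spanned by the $\sigma_i$ with $i\in B$.

\smallskip
\textbf{(ii)} \emph{Only finitely many $F\subset\End_\Q V$ arise in this way from $W$.} For $i\in B$ we have
\[
\sigma_i\in X_i\subset\bigcap_{l\notin B}H_l(\sigma)=U_\tau\otimes\C.
\]
So $U_\tau\otimes\C$ is spanned by members of $\mathcal X$, which leaves finitely many possibilities for the decomposition $\bigoplus U_\tau$. This decomposition determines $F$, as the set of rational endomorphisms whose transposes are scalar on each $U_\tau$. Indeed, such an endomorphism commutes with $K$, so it is an element $a\in K$, and $\sigma_i(a)$ is constant on every class.

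\smallskip
\textbf{(iii)} \emph{The field $F$ is adapted to $W$.} The $p_i$ with $i\in B$ lie in $Z_\tau$ and form a basis of $U_\tau$. Fix $j\in B$ and let $H$ be the real span of the $p_i$ with $i\in B\setminus\{j\}$. The first condition of \eqref{eq:adapted} is clear. For $i\in B$ we have $X_i\not\subset H_j(p)$, so the real points of $X_i$ outside $H$ are Zariski dense in $X_i$. They belong to $Z_\tau\setminus H$, and their span contains $\sigma_i$. This gives the second condition.
\end{proof}

\subsection{A rigid witness}

\begin{proposition}\label{pr:rigid}
Let $F$ be adapted to $W$, and write $P\mapsto\overline P$ for the map $\Sym^2_\Q V\to\Sym^2_FV$. There is a Gram matrix $P$ such that $\overline P$ has length $g_F(M)$, and such that $\overline{P'}=\overline P$ for every Gram matrix $P'\in P+W$.
\end{proposition}
\begin{proof}
Fix norms on all the real vector spaces involved. Let $I_\tau$ be the space of real quadratic forms on $U_\tau$ which vanish on $Z_\tau$. For $w\in I_\tau$ and a hyperplane $H\subset U_\tau$, put
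\[
m(w,H)=\min\{w(p):p\in H,\ \|p\|\le1\}\le0.
\]
Call $H$ \emph{good} if $m(w,H)<0$ for every nonzero $w\in I_\tau$. The unit sphere of $I_\tau$ is compact and $m$ is continuous. Hence the good hyperplanes form an open set, and for each of them there is a constant $c$ with
\begin{equation}\label{eq:good}
\|w\|\le c\,|m(w,H)|\qquad\text{for all }w\in I_\tau.
\end{equation}

A hyperplane $H$ satisfying \eqref{eq:adapted} is good. Indeed, suppose that $w\in I_\tau$ is positive semidefinite on $H$. Its zeros in $H$ form a subspace containing $Z_\tau\cap H$, so $w$ vanishes on $H$. Thus $w=uv$ with linear forms $u,v$, where $v=0$ is the equation of $H$. Now $u$ vanishes on $Z_\tau\setminus H$, so $u=0$.

Next we construct an $F$-linear automorphism of $M$ whose transpose contracts a good hyperplane in each $U_\tau$. Let $L/F$ be a totally real extension of degree $\dim_FV$. By Dirichlet's theorem, $L$ has a unit $\eta$ with $|\rho(\eta)|<1$ for all embeddings $\rho$ but one. Select one embedding of $L$ above each $\tau$, making sure that the exceptional one is selected. For an $F$-linear isomorphism $\varphi\colon V\to L$, the functionals $\rho\circ\varphi$ with $\rho$ above $\tau$ form a basis of $U_\tau$. Let $H_\tau$ be the span of those for which $\rho$ was not selected.

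Since $F$ is dense in $F\otimes\R$, these bases can simultaneously approximate any given bases of the spaces $U_\tau$. So we can choose $\varphi$ such that every $H_\tau$ is good. Replacing $\eta$ by a power, we may assume that it is a unit of the order $\{a\in L:a\varphi(M)\subset\varphi(M)\}$. Then $\gamma=\varphi^{-1}\eta\varphi$ is $F$-linear, $\gamma M=M$, and $p(\gamma^nx)\to0$ for all $p\in H_\tau$ and $x\in V$.

Choose $x_i\in M$ such that $\sum x_i^2$ has length $g_F(M)$ in $\Sym^2_FV$, and put
\[
P_n=\sum_i(\gamma^nx_i)^2\in\Sym^2_\Q V.
\]
Every $\overline{P_n}$ has length $g_F(M)$, and $P_n|_{H_\tau}\to0$. Let $P'$ be a Gram matrix with $w=P'-P_n\in W$. Then $w|_{U_\tau}\in I_\tau$, and $w\ge-P_n$ on $H_\tau$. By \eqref{eq:good}, all the restrictions $w|_{U_\tau}$ tend to zero as $n\to\infty$, uniformly in $P'$.

The tuple of these restrictions is exactly the image of $\overline w$ in $(\Sym_F^2V)\otimes_\Q\R$. The images of integral matrices form a discrete subgroup of this space. Hence $\overline w=0$ once $n$ is large enough, and we take $P=P_n$.
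\end{proof}

\subsection{The proof}\label{ss:proof}

The witness $P$ may be much larger than the relations spanning $W$, so it may bring new relations into play. This can happen only a bounded number of times, because the dimension of $W$ grows each time.

\begin{proof}[Proof of Theorem \ref{th:main}]
For each $W$ and each $F\in\mathcal F(W)$, fix a matrix $P_{W,F}$ as in Proposition \ref{pr:rigid}. By the \emph{height} of a matrix we mean the largest absolute value of an entry. Let $\mathcal W(h)$ be the finite set of subspaces spanned by symmetric integral matrices of height at most $h$. Choose $0=h_0\le h_1\le\cdots$ such that
\[
h_{n+1}\ge\kappa\tr P_{W,F}\qquad\text{for all $W\in\mathcal W(h_n)$ and $F\in\mathcal F(W)$.}
\]
Let $C(d)$ bound the discriminants of the finitely many orders $F\cap\End(\Z^d)$ with $F\in\mathcal F(W)$ and $W\in\mathcal W(h_{d^2})$. All these choices depend only on $d$.

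\smallskip
\textbf{(A) Lattices in $K$.} Let $M$ be a lattice in a totally real field $K$ of degree $d$. Identify it with $\Z^d$ by a basis $\omega$ from Lemma \ref{le:basis}. Let $W_n$ be the span of the integral relations of $\omega$ of height at most $h_n$. These spaces increase, so $W_n=W_{n+1}$ for some $n\le d^2$; call this space $W$. By Proposition \ref{pr:subfield}, $K$ contains some $F\in\mathcal F(W)$. Put $P=P_{W,F}$.

Suppose that $\mu(P)$ is a sum of $l$ squares of elements of $M$, and let $P'$ be the Gram matrix of this representation. Then $P'-P$ is an integral relation. Since $P$ and $P'$ are positive semidefinite, its height is at most
\[
\max(\tr P,\tr P')\le\kappa\tr P\le h_{n+1}.
\]
So $P'-P\in W_{n+1}=W$, and $\overline P=\overline{P'}$ is a sum of $l$ squares. Hence $l\ge g_F(M)$. Together with \eqref{eq:mono}, this gives $g_K(M)=g_F(M)$. The order $\{a\in F:aM\subset M\}$ has discriminant at most $C(d)$, and for $M=\O$ it is $\O\cap F$.

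\smallskip
\textbf{(B) Lattices in $K^r$.} Take a totally real extension $L/K$ of degree $r$, totally ramified at a prime $\mathfrak q$ above a rational prime $q>C(d)$. Identify $K^r$ with $L$ as a $K$-vector space. By (A), $g_L(M)=g_F(M)$ for a subfield $F\subset L$ with the required discriminant bound. In particular, $q$ is unramified in $F$. The extension $FK/K$ is then both unramified and totally ramified at $\mathfrak q$, so $F\subset K$. By \eqref{eq:mono}, $g_K(M)$ lies between $g_L(M)$ and $g_F(M)$, and the proof is complete.
\end{proof}

\section{Binary forms of length seven}\label{se:seven}

We begin with a source of elements whose representations are all known.

\begin{lemma}\label{le:unique}
Let $y_1,y_2$ be a basis of a lattice $I$ in a real quadratic field. Suppose that $Ay_1^2+By_1y_2+Cy_2^2=0$, where $A,B,C\in\Z$, $\gcd(A,B,C)=1$, $A<0<C$ and $B\ne0$. Let $n$ be a positive integer satisfying one of the following:
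\[
n\le|A|;\qquad n\le2|A|\text{ and $B$ is odd};\qquad (n,A,B,C)=(2,-1,-4,1).
\]
If $ny_1^2+y_2^2=\sum b_i^2$ with $b_i\in I$, then one $b_i$ is $\pm y_2$, and the others are $c_iy_1$ with $c_i\in\Z$ and $\sum c_i^2=n$.
\end{lemma}
\begin{proof}
The Gram matrix of the representation is
\[
\begin{pmatrix}n+kA&kB/2\\kB/2&1+kC\end{pmatrix},\qquad k\in\Z,\quad kB\text{ even}.
\]
If $k\ne0$, both diagonal entries must be positive, so $k>0$ and $k|A|<n$. This is impossible in the first two cases. In the third it forces $k=1$, and the determinant is negative. So $k=0$, which gives the assertion.
\end{proof}

\begin{proposition}\label{pr:seven}
Let $R\subset F$ be the real quadratic order of discriminant $D\ne5,8,12$. Then $g_F(R\oplus I)=7$ for every nonzero fractional $R$-ideal $I$.
\end{proposition}
\begin{proof}
The upper bound is $g_\Z(4)=7$. For the lower bound we consider sums $\sum(a_iX+b_iY)^2$ with $a_i\in R$ and $b_i\in I$. Put $\omega=\frac{1+\sqrt D}2$ if $D$ is odd, and $\omega=1+\sqrt N$ if $D=4N$. Let $\omega'$ be its conjugate; note that $\omega/\omega'$ is irrational. The bases $(1,\omega)$ and $(1,\omega')$ of $R$ both have
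\[
(A,B,C)=\bigl(-\tfrac{D-1}4,-1,1\bigr)\quad\text{or}\quad(1-N,-2,1),
\]
according to the parity of $D$.

\smallskip
\textbf{(A) $D\ne13,17,20,24,28$.} Here $|\omega\omega'|>4$, and Lemma \ref{le:unique} applies to $7+\omega^2$ and to its conjugate. By Gauss reduction of indefinite forms, $I$ has a basis $y_1,y_2$ with $A<0<C$ and $B\ne0$. The set $T=\{\pm\omega,\pm\omega/2,\pm1/\omega,\pm2/\omega\}$ is disjoint from its conjugate. After possibly replacing $\omega$ by $\omega'$, we may therefore assume $y_2/y_1\notin T$. Consider any representation of the sum of squares
\[
(7+\omega^2)X^2+(y_1^2+y_2^2)Y^2.
\]
By the lemma, we may assume $b_1=y_1$, $b_2=y_2$ and $b_i=0$ otherwise. Moreover, one $a_i$ is $\pm\omega$ and the rest lie in $\{0,\pm1,\pm2\}$. At least five $a_i$ are nonzero, since $7$ needs four squares in $\Z$. The mixed term gives $a_1y_1+a_2y_2=0$. As $y_2/y_1\notin T\cup\Q$, this forces $a_1=a_2=0$. So there are at least seven summands.

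\smallskip
\textbf{(B) $D=13,17,20,24,28$.} These orders have class number one, and only $\Z[\sqrt5]$ is not maximal. Up to scaling, either $I=R$, or $D=20$ and $I=\Z[\omega/2]$. Choose a basis of $I$ as follows:
\[
\begin{array}{c|c|c|c|c}
&D&I&(y_1,y_2)&(A,B,C)\\\hline
\text{(a)}&13,17&R&(\omega',1)&(-1,1,\frac{D-1}4)\\
\text{(b)}&20,24,28&R&(1,3-\omega)&(4-N,-4,1)\\
\text{(c)}&20&\Z[\omega/2]&(1,\omega/2)&(-1,-1,1)
\end{array}
\]
Lemma \ref{le:unique} applies to $4+\omega^2$ and to $2y_1^2+y_2^2$. Consider any representation of
\[
3X^2+(\omega X)^2+(X+y_1Y)^2+(y_1Y)^2+(y_2Y)^2.
\]
We may assume $(b_1,b_2,b_3)=(y_1,y_1,y_2)$ and $b_i=0$ otherwise. Exactly one $a_i$ is $\pm\omega$, and the rest are rational integers whose squares add up to $4$. The mixed term gives
\[
a_1+a_2+a_3y_2/y_1=1.
\]
We claim that $a_3=0$. If $a_3=\pm\omega$, then $\omega y_2/y_1$ would be rational; but it equals $\omega/\omega'$, $\omega+1-N$ and $\omega+2$ in the three cases. Suppose next that $a_3\in\{\pm1,\pm2\}$.
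\begin{itemize}
\item In (a), $a_3/\omega'=-4a_3\omega/(D-1)$ does not lie in $R$.
\item In (b), we need $a_3=\pm1$ and $\{a_1,a_2\}=\{a_3\omega,1-3a_3\}$.
\item In (c), we need $a_3=\pm2$ and $\{a_1,a_2\}=\{-a_3\omega/2,1\}$.
\end{itemize}
In the last two cases, the squares of the rational $a_i$ add up to at least $5$. This proves the claim.

Now $a_1+a_2=1$ forces $\{a_1,a_2\}=\{0,1\}$. The $a_i$ with $i>3$ thus consist of $\pm\omega$ and of integers whose squares add up to $3$. Again there are at least seven summands.
\end{proof}

\section{Binary forms over $\Z[\sqrt3]$}\label{se:sqrt3}

In this section $F=\Q(\sqrt3)$, $R=\Z[\sqrt3]$, $\pi=1+\sqrt3$ and $\p=\pi R$. Thus $\p^2=2R$ and $R/\p=\mathbb F_2$. All squares lie in the subring $S=\Z+2R$. The \emph{rational part} of $a+b\sqrt3$ is $a$.

\subsection{Lower bound}

The following form is extracted from an element of length six in $\Q(\sqrt3,\sqrt{17})$ found by computer in \cite[Subsection 4.3]{KRS}.

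\begin{proposition}\label{pr:lower}
The form
\[
(\pi X+Y)^2+(X+Y)^2+X^2+X^2+(\pi Y)^2+Y^2
\]
has length $6$ over $R$.
\end{proposition}
\begin{proof}
Otherwise there are $a,b\in R^5$ with $a\cdot a=b\cdot b=7+2\sqrt3$ and $a\cdot b=2+\sqrt3$. In the basis $(1,\sqrt3)$, the only Gram matrices of $7+2\sqrt3$ are $\left(\begin{smallmatrix}4&1\\1&1\end{smallmatrix}\right)$ and $\left(\begin{smallmatrix}1&1\\1&2\end{smallmatrix}\right)$. Up to order and signs of the entries, each of $a,b$ is therefore $(\pi,1,1,1,0)$ or $(\pi,\sqrt3,0,0,0)$. We call these the first and the second type.

If the two entries $\pm\pi$ occupy the same position, then $a\cdot b=\pm(4+2\sqrt3)+c$ with $c\in\Z\cup\{\pm\sqrt3\}$, which is not $2+\sqrt3$. So their positions differ.

If both vectors are of the second type, then $\sqrt3$ divides $a\cdot b$, which is false. If the types differ, then $a\cdot b=u\pi+v\sqrt3$ with $u\in\{0,\pm1\}$ and $v\in\{0,\pm1,\pm\pi\}$. Reduction modulo $\sqrt3$ gives $u=-1$, and then $v=2+\sqrt3$, which is impossible.

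Finally, let both be of the first type. The coefficient of $\sqrt3$ shows that exactly one of the entries $\pm\pi$ meets a nonzero entry of the other vector. The supports then share exactly three positions, and $a\cdot b=\pi\pm1\pm1$ has an odd rational part, a contradiction.
\end{proof}

\subsection{A criterion for four squares}

The genus of the sum of four squares over $R$ has more than one class. Under a congruence condition, however, a representation can be moved into the right class. This is in the spirit of Kneser's proof of $\P(R)=3$, described in \cite[Section 3]{KRS}.

\begin{lemma}\label{le:four}
Let $h=aX^2+2bXY+cY^2$ be totally positive semidefinite, with $a,c\in S$ and $b\in R$. Then $h(\pi X,Y)$ is a sum of four squares of linear forms over $R$.
\end{lemma}
\begin{proof}
Equip $F^4$ with $Q(x)=x\cdot x$. This space is hyperbolic at every finite place, since the quaternion algebra $(-1,-1)_F$ splits there. By the Hasse--Minkowski theorem, $h=Q(Xu+Yv)$ for some $u,v\in F^4$. It suffices to find an $R$-lattice with an orthonormal basis which contains $\pi u$ and $v$.

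Put $N=Ru+Rv$. The map $Q\colon N\to S/2R=\mathbb F_2$ is additive, and its kernel $N_0$ is a submodule containing $\pi N$. It is \emph{even}, meaning $Q(N_0)\subset2R$, so it lies in a maximal even $R$-lattice $\Lambda$ on $F^4$. Since the space is locally hyperbolic, $\Lambda$ is unimodular \cite[\S82]{OM}.

By Hung's classification \cite{Hu}, there are exactly two isometry classes of totally positive definite even unimodular $R$-lattices of rank four. We use the following models. The first is
\[
\Lambda_1=RD_4+\pi RD_4^*,
\]
where $D_4\subset\Z^4$ is the root lattice and $D_4^*$ is its dual. For the second, identify $F^2$ with $F(i)$, so that $Q(z)=z\bar z$, and put
\[
O=R+R\tfrac{\sqrt3+i}2,\qquad G=\pi O,\qquad\Lambda_2=G\perp G.
\]
Both lattices are even and unimodular. They are not isometric: every vector of $\Lambda_2$ with $Q=2$ lies in one of the two planes, so $\Lambda_2$ does not contain $D_4$.

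\smallskip
\textbf{(A) $\Lambda=\Lambda_1$ and $N=N_0$.} We have $\pi u\in RD_4$, and $v\in RD_4+\pi w$ for some $w\in D_4^*$. The lattice $D_4^*$ is the union of three copies of $\Z^4$, each containing $D_4$. The $R$-span of a copy containing $w$ is the required lattice.

\smallskip
\textbf{(B) $\Lambda=\Lambda_2$.} For each cube root of unity $\rho\in O$, the lattice
\[
J_\rho=\rho R[i]=\rho R+2O
\]
has an orthonormal basis. The three $\rho$ represent the nonzero classes of $O/G=\mathbb F_4$. Hence every element of $G$ lies in some $J_\rho$.

Now let $z\in O\setminus G$. Write $z\equiv\rho(1+\pi e)\pmod{2O}$, where $e$ is $0$ or a cube root of unity. Then $Q(z)\equiv1+\pi(e+\bar e)\pmod{2R}$; in particular $Q(z)\notin\p$. If $Q(z)\in S$, then $e+\bar e\ne-1$, so $e\in\{0,1\}$ and $z\in J_\rho$. Here $\rho$ depends only on the class of $z$ modulo $G$.

We have $N\subset\pi^{-1}\Lambda=O\perp O$. If a projection of $N$ to one of the two planes lies in $G$, then the projection of $\pi u$ lies in $2O$, and so the projections of $\pi u$ and $v$ lie in a common $J_\rho$. When $N=N_0$, this applies to both planes.

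Otherwise take $y=(y_1,y_2)\in N\setminus N_0$. Since $Q(y)\notin\p$, exactly one coordinate, say $y_1$, is outside $G$. The second projection of $N$ then lies in $G$ and is handled as before. Each $z\in y+N_0$ satisfies $z_1\equiv y_1\pmod G$ and $Q(z_1)=Q(z)-Q(z_2)\in S$. All these $z_1$ thus lie in one $J_\rho$, and they generate the first projection of $N$. In either case $\pi u,v\in J_\rho\perp J_{\rho'}$ for some $\rho,\rho'$.

\smallskip
\textbf{(C) $\Lambda=\Lambda_1$ and $N\ne N_0$.} We reduce to (B) by passing to a Kneser neighbour. Choose generators $x\in N_0$ and $y\notin N_0$ of $N$. Then $N_0=Rx+\p y$, so all inner products in $N_0$ belong to $\p$. The image of $N_0$ in the symplectic space $\Lambda/\pi\Lambda=\mathbb F_2^4$ therefore lies in a totally isotropic plane. On this plane $Q/2$ is additive modulo $\p$, so it has a nontrivial zero.

This gives $z\in\Lambda\setminus\pi\Lambda$ with $z\cdot N_0\subset\p$ and $Q(z)\in2\p$. Adding a suitable element of $\pi\Lambda$, we arrange $Q(z)\in2\p^2$. The neighbour
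\[
\Lambda'=\{w\in\Lambda:w\cdot z\in\p\}+R\pi^{-1}z
\]
is even and unimodular, and it contains $N_0$. It remains to show $\Lambda'\not\cong\Lambda$, for then (B) applies to $\Lambda'$.

Suppose that $\Lambda'=\phi\Lambda$ for an isometry $\phi$. As $\Lambda$ admits a reflection, we may assume $\det\phi=1$. The spinor norm $\theta$ of $\phi$ is totally positive. At each finite place, the rotations preserving an even unimodular lattice have unit spinor norms, up to squares. Away from $\p$, the lattices $\Lambda$ and $\Lambda'$ agree. At $\p$, they differ by the rotation $\operatorname{diag}(\pi^{-1},\pi)$ of a hyperbolic plane, whose spinor norm is $\pi$. So $\theta$ has odd valuation at $\p$ and nowhere else. Since $R$ is a principal ideal domain, $\p$ has a totally positive generator. This is impossible, because $\pi$ has norm $-2$ and all units of $R$ have norm $1$.
\end{proof}

\subsection{Upper bound}

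As in the proof of Sasaki's theorem given in \cite{KRS}, we set aside some squares of a given representation so that the rest becomes a sum of four squares. Here two squares have to be set aside, and the representation may have to be changed first.

\begin{proposition}\label{pr:upper}
Every sum of squares of binary linear forms over $R$ is a sum of six such squares.
\end{proposition}
\begin{proof}
Let $f=\sum x_i^2$ with $x_i\in M=R^2$. Number the three nonzero classes of $M/\pi M$ as $C_1,C_2,C_3$ in any order, and let $n_j$ be the number of indices $i$ with $x_i\in C_j$. Choose a basis $X\in C_1$, $Y\in C_3$ of $M$, and write $x_i=s_iX+t_iY$. The rational part of $s_i^2$ is congruent modulo $4$ to
\[
\varepsilon_i=\begin{cases}
0&\text{if $s_i\in\p$, i.e.\ $x_i\notin C_1\cup C_2$},\\
1&\text{if $s_i\equiv1\pmod{2R}$},\\
-1&\text{if $s_i\equiv\sqrt3\pmod{2R}$}.
\end{cases}
\]
Call a subfamily of the $x_i$ \emph{balanced} if it has an even number of members in each of $C_1$ and $C_2$, and $\sum\varepsilon_i\equiv0\pmod4$. For such a subfamily, $\sum s_it_i\in\p$ and $\sum t_i^2\in S$. Moreover, $\sum s_i^2=4k+2l\sqrt3$ with $k,l\in\Z$, and
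\[
(4k+2l\sqrt3)/\pi^2=(4k-3l)+2(l-k)\sqrt3\in S.
\]
By Lemma \ref{le:four}, the squares of a balanced subfamily add up to a sum of four squares.

Assume that $\ell(f)>6$. Then deleting at most two summands never leaves a balanced subfamily. We draw three conclusions, valid for every representation of $f$ and every numbering of the classes.

\smallskip
\textbf{(i)} \emph{The numbers $n_1,n_2$ are not both even.} Otherwise $\sum\varepsilon_i$ is even, and it must be $2$ modulo $4$. One of $C_1,C_2$ then contains two members with the same $\varepsilon_i$. Deleting them leaves a balanced subfamily.

\smallskip
\textbf{(ii)} \emph{If $n_1$ is odd, then all $x_i\in C_1$ are congruent modulo $2M$.} If $n_2$ is odd, first delete one member of $C_2$. The sum of the remaining $\varepsilon_i$ is $\pm1$ modulo $4$. If both signs occurred in $C_1$, one more deletion would leave a balanced subfamily. So $s_i$ is constant modulo $2R$ on $C_1$. The same argument with $C_2,C_3$ interchanged and with the basis $X,X+Y$ shows that $s_i-t_i$ is constant as well.

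\smallskip
\textbf{(iii)} \emph{If $n_1,n_2$ are both odd, then $n_1\not\equiv n_2\pmod4$.} By (ii), $\varepsilon_i$ is constant on each of $C_1,C_2$. Deleting one member of each leaves $\sum\varepsilon_i=\pm(n_1-1)\pm(n_2-1)$, which is divisible by $4$ if $n_1\equiv n_2\pmod 4$.

\smallskip
The number of nonzero summands is bounded in terms of the traces of the diagonal coefficients of $f$. Choose a representation where it is maximal. In this representation, $x_i\equiv x_j\pmod{2M}$ implies $x_i=\pm x_j$, because
\[
x_i^2+x_j^2=2\Bigl(\frac{x_i+x_j}2\Bigr)^2+2\Bigl(\frac{x_i-x_j}2\Bigr)^2.
\]
By (i) and (iii), we can number the classes so that $n_1\equiv3$ and $n_2\equiv1\pmod4$. By (ii), three of the summands are then the same square $x^2$, with $x\in C_1$. Replace them by the single square $(\sqrt3\,x)^2$. Since $\sqrt3\,x\in C_1$, the new representation has $n_1\equiv n_2\equiv1\pmod4$, which contradicts (iii).
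\end{proof}

\begin{thebibliography}{CDLR}

\bibitem[CDLR]{CDLR} M.~D. Choi, Z.~D. Dai, T.~Y. Lam, B. Reznick, \emph{The Pythagoras number of some affine algebras and local algebras}, J. Reine Angew. Math. 336 (1982), 45--82.

\bibitem[Do]{Do} D. Dombek, \emph{On biquadratic fields: when 5 squares are not enough}, arXiv:2506.20820.

\bibitem[HH]{HH} Z. He, Y. Hu, \emph{Pythagoras number of quartic orders containing $\sqrt2$}, arXiv:2204.10468.

\bibitem[Hu]{Hu} D.~C. Hung, \emph{Even positive definite unimodular quadratic forms over $\Q(\sqrt3)$}, Math. Comp. 57 (1991), 351--368.

\bibitem[Ic]{Ic} M.~I. Icaza, \emph{Sums of squares of integral linear forms}, Acta Arith. 74 (1996), 231--240.

\bibitem[KY]{KY} V. Kala, P. Yatsyna, \emph{Lifting problem for universal quadratic forms}, Adv. Math. 377 (2021), 107497.

\bibitem[KO]{KO} M.-H. Kim, B.-K. Oh, \emph{Representations of positive definite senary integral quadratic forms by a sum of squares}, J. Number Theory 63 (1997), 89--100.

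\bibitem[Ko]{Ko} C. Ko, \emph{On the representation of a quadratic form as a sum of squares of linear forms}, Q. J. Math. 8 (1937), 81--98.

\bibitem[KRS]{KRS} J. Kr\'asensk\'y, M. Ra\v ska, E. Sgallov\'a, \emph{Pythagoras numbers of orders in biquadratic fields}, arXiv:2105.08860.

\bibitem[KrY]{KrY} J. Kr\'asensk\'y, P. Yatsyna, \emph{On quadratic Waring's problem in totally real number fields}, arXiv:2112.15243.

\bibitem[OM]{OM} O.~T. O'Meara, \emph{Introduction to quadratic forms}, Springer, 1963.

\bibitem[Sch]{Sch} R. Scharlau, \emph{On the Pythagoras number of orders in totally real number fields}, J. Reine Angew. Math. 316 (1980), 208--210.

\bibitem[Ti1]{Ti1} M. Tinkov\'a, \emph{On the Pythagoras number of the simplest cubic fields}, arXiv:2101.11384.

\bibitem[Ti2]{Ti2} M. Tinkov\'a, \emph{Bounds on the Pythagoras number and indecomposables in biquadratic fields}, arXiv:2311.16660.

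\bibitem[TW]{TW} G. Tomanov, B. Weiss, \emph{Closed orbits for actions of maximal tori on homogeneous spaces}, Duke Math. J. 119 (2003), 367--392.

\end{thebibliography}

\end{document}
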